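\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{topsep=0.2em, itemsep=0.2em, leftmargin=2.4em}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Entire graphs in Killing submersions]{Existence and non-existence of entire graphs in Killing submersions with arbitrary bundle curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conformal duality of Del Prete, Lee and Manzano matches entire graphs in a Riemannian Killing submersion with entire spacelike graphs in a Lorentzian one. We study whether these two families are non-empty. We prove that every smooth function on Lorentz--Minkowski space $\LL^{n+1}$ is the mean curvature of an entire spacelike graph, which settles a conjecture of Lee and Manzano when $n=2$. We also prove that a unit Killing submersion over the simply connected surface of constant curvature $\kappa\leq 0$ has an entire graph with constant mean curvature $H$ if and only if $4H^2+\kappa\leq 0$, whatever its bundle curvature. In the opposite direction, we disprove the conjecture of Lerma and Manzano that every Killing submersion over a non-compact surface has an entire minimal graph.
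\end{abstract}

\maketitle

\section{Introduction}

A Killing submersion is a Riemannian submersion from a $3$-manifold onto a surface $M$ whose fibers are the orbits of a nowhere vanishing Killing field. In the simply connected case, the total space is determined by $M$, the bundle curvature $\tau$ and the length $\mu$ of the field, see~\cite{LerMan}. It is denoted by $\E(M,\tau,\mu)$, or by $\LL(M,\tau,\mu)$ if it is Lorentzian and the field is timelike. Extending the classical Calabi correspondence, Del Prete, Lee and Manzano~\cite[Thm.~3.1]{DLM} found a bijection between entire graphs with mean curvature $H$ in $\E(M,\tau,\mu)$ and entire spacelike graphs with mean curvature $\tau$ in $\LL(M,H,\mu^{-1})$. If $M$ is not compact, their theorem does not tell whether these two families contain any graph at all. This is the problem we address here.

A flux argument shows that both families are empty when $\inf|H|$ exceeds one half of a Cheeger constant of $M$, see~\cite{LeeMan} and~\cite[Thm.~5.1]{DLM}. This obstruction does not involve $\tau$ and disappears if $H=0$. Accordingly, Lee and Manzano conjectured that every smooth function on $\R^2$ is the mean curvature of an entire spacelike graph in $\LL^3$, see~\cite{LeeMan} and~\cite[\S1]{DLM}. More generally, Lerma and Manzano~\cite[\S1]{LerMan} conjectured that every Killing submersion over a non-compact surface has an entire minimal graph, see also~\cite[Question~6.1]{Man19} and~\cite[\S2.1]{DMN}. To our knowledge, the best results in this direction are those in~\cite{DLM}. They cover bounded functions with bounded gradient in $\LL^3$ (Theorem~4.3 therein) and data invariant by rotations or translations (Proposition~4.6). Other constructions of entire spacelike graphs require the mean curvature to be constant~\cite{Tre}, suitably integrable~\cite{BDP,BIMM}, or adapted to a light cone~\cite{CIM}. We will prove the first conjecture and disprove the second one.

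Our first result (Theorem~\ref{thm:minkowski}) removes all the hypotheses from~\cite[Thm.~4.3]{DLM}. Every smooth function on $\LL^{n+1}$, which may also depend on the time coordinate, is the mean curvature of an entire spacelike graph. Moreover, the graph can be made to pass through any $n+1$ points that span a spacelike hyperplane. As in~\cite[Lem.~4.2]{DLM}, a topological argument selects the boundary values on large balls, but we work on the Lorentzian side and need no halfspace theorem. By the work of Bartnik and Simon~\cite{BS}, a limit of solutions can only degenerate by containing a whole null line. It is then a null hyperplane, and the interpolation condition forbids this.

We then turn to curved bases, for which the relevant metric is $\mu^2\df s_M^2$. Assuming that it is complete, we find entire minimal graphs for every $\tau$ if its curvature is non-negative outside a compact set (Theorem~\ref{thm:excess} and Corollary~\ref{coro:nonnegative}) or bounded above by a negative constant (Theorem~\ref{thm:negative}). The former case relies on the Borsuk--Ulam theorem. The latter adapts the extension of ideal polygons devised for product spaces by Collin and Rosenberg~\cite{CR}, see also Gálvez and Rosenberg~\cite{GR}. Over the surfaces $\mathbb{M}^2(\kappa)$ of constant curvature $\kappa\leq 0$, we obtain a complete answer for constant $H$ and $\mu\equiv1$: the two families in the duality are non-empty if and only if $4H^2+\kappa\leq0$ (Theorem~\ref{thm:critical}). Hence the critical mean curvature of the homogeneous spaces $\E(\kappa,\tau)$ keeps its meaning when $\tau$ is an arbitrary function.

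Finally, we show that some condition on the base is necessary. Theorem~\ref{thm:counterexample} gives an explicit complete metric of bounded curvature on the plane and a smooth function $\tau$ such that $\E(M,\tau,1)$ has no entire minimal graph, although its Killing field is unitary and its base is contractible. We do not characterize the bases over which every $\tau$ is allowed. In particular, the case of a general Hadamard surface remains open.

Section~\ref{sec:preliminaries} recalls the duality and describes the limits of spacelike graphs. Section~\ref{sec:minkowski} deals with $\LL^{n+1}$ and can be read independently. The existence results over curved bases are proved in Section~\ref{sec:existence}, and the counterexample is constructed in Section~\ref{sec:non}.

\section{Preliminaries on spacelike Killing graphs}\label{sec:preliminaries}

Let $M$ be a non-compact simply connected Riemannian surface, let $\tau,\mu\in\mathcal{C}^\infty(M)$ with $\mu>0$, and let $H$ be a constant. We assume that the metric $g=\mu^2\df s_M^2$ is complete. Norms, gradients, integrals and the distance $d$ will refer to $g$.

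\subsection{The equation and the duality}
The space $\LL(M,H,\mu^{-1})$ is $M\times\R$ with the metric $\mu^{-2}(g-(\df z-\beta)^2)$, where $\beta$ is a $1$-form such that $\df\beta$ is $-2H\mu^{-1}$ times the area form of $g$. We only need two cases, and $\|\beta\|<1$ in both of them.
\begin{enumerate}[label=(\Roman*)]
\item $H=0$ and $\beta=0$.
\item $M=\mathbb{H}^2$, $\mu\equiv1$ and $0<|H|\leq\frac12$. In the Poincaré disk, with coordinate $\zeta=x+iy$, we take $\beta=-4H(1-|\zeta|^2)^{-1}(x\,\df y-y\,\df x)$, so $\|\beta\|=2|H||\zeta|$.
\end{enumerate}
Let $Gv$ be the vector field dual to $\df v-\beta$. By~\cite[Prop.~2.2]{DLM}, the graph $z=v$ is spacelike with mean curvature $\tau$ if and only if $\|Gv\|<1$ and
\begin{equation}\label{eqn:pmc}
\diver\left(\frac{\mu^{-2}\,Gv}{\sqrt{1-\|Gv\|^2}}\right)=\rho,\qquad\text{where }\rho=2\tau\mu^{-3}.
\end{equation}
A smooth function with these two properties will be called a \emph{solution}, and it is \emph{entire} if it is defined on all of $M$. The difference of two solutions satisfies a linear elliptic equation with no term of order zero, so it obeys the maximum principle. In this notation, the duality reads as follows.

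\begin{theorem}[{\cite[Thm.~3.1]{DLM}}]\label{thm:duality}
Let $U\subseteq M$ be a simply connected domain. Up to vertical translations, solutions $v$ on $U$ correspond bijectively to graphs $\Sigma\subset\E(M,\tau,\mu)$ over $U$ with mean curvature $H$. The angle function and the induced metric of $\Sigma$ are
\begin{equation}\label{eqn:dual}
\nu=\mu\sqrt{1-\|Gv\|^2},\qquad \df s^2_\Sigma=\nu^{-2}\bigl(g-(\df v-\beta)^2\bigr).
\end{equation}
\end{theorem}

\subsection{Light lines and the Dirichlet problem}
Let $\K$ be the set of locally Lipschitz functions on $M$ with $\|Gv\|\leq1$ almost everywhere, endowed with the topology of locally uniform convergence. It is convex and its elements are $2$-Lipschitz, so it is compact modulo constants. In case (I), it is the set of $1$-Lipschitz functions. If $v\in\K$ and $\gamma:[s,t]\to M$ is a Lipschitz curve, then
\begin{equation}\label{eqn:length}
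v(\gamma(t))-v(\gamma(s))\leq\ell(\gamma):=\int_s^t\bigl(\|\gamma'\|+\beta(\gamma')\bigr).
\end{equation}
We say that $\gamma$ is \emph{light} for $v$ if equality holds. A light curve minimizes the Finsler length $\ell$. Therefore, once parametrized by arc length, it is smooth and has signed geodesic curvature $2H$. Complete oriented curves with this curvature will be called \emph{trajectories}. They are geodesics in case (I), and equidistant curves or horocycles in case (II).

A \emph{light line} of $v$ is a trajectory all of whose arcs are light for $v$. Light lines are proper curves, since they are minimizing in case (I). Two light lines of $v$ through the same point coincide, because switching from one to the other at that point gives a light curve, which must be smooth.

Fix an exhaustion of $M$ by relatively compact smooth disks $\Omega_k$.

\begin{lemma}\label{lem:dirichlet}
There are continuous maps $\Phi_k:\K\to\K$ such that, for all $f\in\K$:
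\begin{enumerate}[label=\emph{(\alph*)}]
\item $\Phi_kf$ equals $f$ outside $\Omega_k$, and it is a uniform limit of solutions on $\Omega_k$;
\item every light line of $f$ is a light line of $\Phi_kf$, and $\Phi_kf=f$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bartnik's solution to the Dirichlet problem~\cite[Thm.~4.1]{Bar}, see also~\cite{Ger} for case (I). Let $S$ be a compact acausal spacelike hypersurface with boundary in a globally hyperbolic spacetime, and assume that its domain of dependence is relatively compact. Then any smooth ambient function is the mean curvature of a hypersurface with the same boundary and domain of dependence as $S$, which is smooth and spacelike in its interior.

Suppose that $f$ is smooth with $\|Gf\|<1$ near $\overline\Omega_k$. Take its graph as zero section, which changes $\beta$ into $\beta-\df f$, and cut off this form away from $\overline\Omega_k$. The slice $z=0$ becomes a spacelike Cauchy surface, so Bartnik's theorem gives a solution on $\Omega_k$ with the boundary values of $f$.

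Any $f\in\K$ is a uniform limit on $\overline\Omega_k$ of such functions, obtained by mollifying $(1-\varepsilon)f$. By the maximum principle, the corresponding solutions converge uniformly to a limit that only depends on $f$. Extending this limit by $f$, we get $\Phi_kf\in\K$ satisfying (a) and $\sup_{\Omega_k}|\Phi_kf-\Phi_kf'|\leq\sup_{\partial\Omega_k}|f-f'|$. Item (b) follows by applying~\eqref{eqn:length} to arcs of the light line whose endpoints lie outside $\Omega_k$.
\end{proof}

\subsection{Limits of solutions}
We call $v\in\K$ a \emph{generalized solution} if it is a uniform limit of solutions on each $\Omega_k$. Generalized solutions form a closed subset of $\K$. Given any sequence $f_k\in\K$, a subsequence of $\Phi_kf_k$ converges, after adding constants, to a generalized solution. The next lemma is a Lorentzian reading of the theory of divergence lines~\cite{DMN}, and is closely related to the regularity results in~\cite{BS,Bar}.

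\begin{lemma}\label{lem:regularity}
A generalized solution $v$ is a solution in a neighborhood of each point that lies on no light line of $v$.
\end{lemma}

\begin{proof}
Let $v_k$ be a solution on $\Omega_k$ with $|v_k-v|\leq\frac1k$, and let $p\in M$. If $\|Gv_k\|$ stays away from $1$ in a neighborhood of $p$, then the interior estimates for uniformly elliptic equations~\cite[Ch.~6 and~13]{GT} give smooth convergence near $p$. Otherwise, along a subsequence, there are points $p_k\to p$ with $\|Gv_k(p_k)\|\to1$. We will produce a light line through $p$ in this case.

The dual graph $\Sigma_k$ has constant mean curvature, and its angle function $\nu_k>0$ solves the Jacobi equation $\Delta\nu_k+(|A_k|^2+\mathrm{Ric}(N_k,N_k))\nu_k=0$. Hence $\Sigma_k$ is stable. By~\cite[Thm.~2.5]{RST}, the second fundamental form of a stable surface with constant mean curvature is bounded in terms of the ambient geometry and the distance to its boundary. Fix $T>0$. The ambient geometry is bounded over compact subsets of $M$, and $\df s_{\Sigma_k}^2\geq\mu^{-2}g$ by~\eqref{eqn:dual}. Therefore $|A_k|$ is uniformly bounded over the ball $B(p,T+2)$ for large $k$. The Harnack inequality~\cite[Thm.~8.20]{GT} now gives $r,C>0$, independent of $k$, such that $\nu_k(q')\leq C\nu_k(q)$ whenever $q$ lies over $B(p,T+1)$ and $d_{\Sigma_k}(q,q')\leq r$.

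Let $\gamma_k$ be the integral curve of $Gv_k/\|Gv_k\|$ with $\gamma_k(0)=p_k$. By~\eqref{eqn:dual}, its lift to $\Sigma_k$ has speed $\mu^{-1}$. Since $\nu_k(p_k)\to0$, a bounded number of applications of the Harnack inequality shows that $\gamma_k$ is defined on $[-T,T]$ for large $k$, and that $\|Gv_k\|\to1$ uniformly along it. As $T$ is arbitrary, a subsequence of $\gamma_k$ converges to a $1$-Lipschitz curve $\gamma:\R\to M$ through $p$. Taking limits in $(v_k\circ\gamma_k)'=\|Gv_k\|+\beta(\gamma_k')$, we get
\[v(\gamma(t))-v(\gamma(s))=t-s+\int_s^t\beta(\gamma')\qquad\text{for all }s<t.\]
In view of~\eqref{eqn:length}, $\gamma$ has unit speed and is a light line of $v$.
\end{proof}

\section{Entire graphs with prescribed mean curvature in $\LL^{n+1}$}\label{sec:minkowski}

In this section $n\geq2$, and $H$ denotes a smooth function on $\LL^{n+1}=\R^n\times\R$. We look for $v\in\mathcal{C}^\infty(\R^n)$ such that $\|\nabla v\|<1$ and
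\begin{equation}\label{eqn:minkowski}
\diver\left(\frac{\nabla v}{\sqrt{1-\|\nabla v\|^2}}\right)=nH(x,v(x)).
\end{equation}
Let $B\subset\R^n$ be a ball, let $\rho\in L^\infty(B)$, and let $f$ be $1$-Lipschitz on $\overline B$. We need the following results of Bartnik and Simon~\cite[\S1, Thm.~3.2 and Thm.~4.1]{BS}, see also~\cite[\S1.1]{BIMM}.
\begin{enumerate}[label=(\roman*)]
\item The functional $\int_B(\sqrt{1-\|\nabla v\|^2}-\rho v)$ has a unique maximizer $S_B(\rho,f)$ among the $1$-Lipschitz functions equal to $f$ on $\partial B$. Moreover, we have $|S_B(\rho,f)-S_B(\rho,f')|\leq\sup_{\partial B}|f-f'|$.
\item If the maximizer has slope $1$ along a segment in $B$, then it has slope $1$ along the whole chord containing that segment.
\item If it has slope $1$ along no chord, then it belongs to $\mathcal{C}^1(B)\cap W^{2,2}_{\mathrm{loc}}(B)$, satisfies $\|\nabla v\|<1$, and solves~\eqref{eqn:minkowski} weakly with right-hand side $\rho$.
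\end{enumerate}
The functional is upper semicontinuous, so (i) implies that $S_B$ is continuous in $(\rho,f)$ for the uniform norms. Note also that a maximizer restricts to a maximizer on every smaller ball.

\begin{theorem}\label{thm:minkowski}
Let $H\in\mathcal{C}^\infty(\LL^{n+1})$, and consider $n+1$ points of $\LL^{n+1}$ that span a spacelike hyperplane. There is an entire spacelike graph through these points whose mean curvature is the restriction of $H$.
\end{theorem}

\begin{proof}
Write the points as $(p_i,z_i)$, for $0\leq i\leq n$, where the $p_i\in\R^n$ are affinely independent. Given a function $v$, let $\Psi(v)\in\R^n$ be the gradient of the affine function that agrees with $v$ at $p_0,\ldots,p_n$. The graph of $v$ contains the given points if and only if $v(p_0)=z_0$ and $\Psi(v)=a_0$, where $a_0$ is a fixed vector with $\|a_0\|<1$. Let $\mathbb{B}$ be the closed unit ball, let $\Pi:\R^n\to\mathbb{B}$ be the nearest point projection, and put $f_a(x)=\langle a,x\rangle$ for $a\in\mathbb{B}$.

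Fix a ball $B$ containing the $p_i$, and let $\mathcal{C}$ be the compact convex set of $1$-Lipschitz functions on $\overline B$ with $v(p_0)=z_0$. For $(v,a)\in\mathcal{C}\times\mathbb{B}$, let $T(v,a)\in\mathcal{C}$ be the function that differs from $S_B(nH(\cdot,v),f_a)$ by a constant. By Schauder's theorem, the continuous map
\[(v,a)\longmapsto\bigl(T(v,a),\ \Pi\bigl(a+a_0-\Psi(T(v,a))\bigr)\bigr)\]
has a fixed point $(v,a)$. If $\|a\|=1$, then $f_a$ is the only $1$-Lipschitz extension of its boundary values, as one sees on the chords parallel to $a$. This gives $\Psi(v)=a$ and $a=\Pi(a_0)=a_0$, which is a contradiction. Hence $\|a\|<1$, and it follows that $\Psi(v)=a_0$. Note also that $v=S_B(nH(\cdot,v),v)$.

Now let $B$ exhaust $\R^n$. A subsequence of the above functions converges to a $1$-Lipschitz function $v$ on $\R^n$ with $v(p_0)=z_0$ and $\Psi(v)=a_0$. By continuity, $v=S_B(nH(\cdot,v),v)$ on every ball $B$. Assume that $v$ has slope $1$ along some segment. By (ii), there are a point $q$ and a unit vector $a$ such that $v(q+ta)=v(q)+t$ for all $t\in\R$, whence
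\[t-\|x-q-ta\|\leq v(x)-v(q)\leq\|x-q+ta\|-t\qquad\text{for all }x\in\R^n.\]
Letting $t\to+\infty$, we find that $v-f_a$ is constant, so $a_0=\Psi(v)=a$ is a unit vector, again a contradiction. Therefore (iii) applies on every ball, and $v$ is a smooth solution of~\eqref{eqn:minkowski} by elliptic regularity.
\end{proof}

\begin{remark}
The interpolation condition is optimal, since the only entire solutions for $H\equiv0$ are the spacelike hyperplanes~\cite{CY}. If $n=2$ and $H$ does not depend on $z$, Theorem~\ref{thm:minkowski} is the conjecture of Lee and Manzano. By duality, $\E(\R^2,\tau,1)$ has a two-parameter family of entire minimal graphs, distinct up to vertical translations, for every $\tau\in\mathcal{C}^\infty(\R^2)$.
\end{remark}

\section{Existence of entire graphs over curved bases}\label{sec:existence}

We return to the setting of Section~\ref{sec:preliminaries}. By Theorem~\ref{thm:duality} and Lemma~\ref{lem:regularity}, our task is to find a generalized solution without light lines.

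\subsection{Bases with bounded excess}
A \emph{line} of $(M,g)$ is a unit speed minimizing geodesic $\gamma:\R\to M$. Its \emph{excess} is the non-negative function
\[e_\gamma(x)=\lim_{t\to+\infty}\bigl(d(x,\gamma(t))+d(x,\gamma(-t))-2t\bigr).\]

\begin{theorem}\label{thm:excess}
Assume that $\mu^2\df s_M^2$ is complete and that, for some $o\in M$, the excess $e_\gamma(o)$ is bounded independently of the line $\gamma$. Then $\E(M,\tau,\mu)$ has an entire minimal graph for every $\tau\in\mathcal{C}^\infty(M)$.
\end{theorem}

\begin{proof}
We are in case (I). Let $\K_o=\{v\in\K:v(o)=0\}$, which is compact, convex and symmetric under $v\mapsto-v$. Let $\mathcal{B}\subset\K_o$ be the symmetric set of functions having a light line, and define $\widehat\Phi_kf=\Phi_kf-(\Phi_kf)(o)$. Suppose that there is no entire solution, so $\mathcal{B}$ contains all generalized solutions in $\K_o$.

We claim that, for every $m\geq0$ and every open symmetric set $\mathcal{N}\subseteq\K_o$ containing $\mathcal{B}$, there is a continuous odd map $\mathbb{S}^m\to\mathcal{N}$. This is clear for $m=0$ because $\mathcal{B}$ is not empty. Assume that it holds for $m$, and let $\mathcal{N}$ be given. There is some $k$ with $\widehat\Phi_k(\K_o)\subseteq\mathcal{N}$, for otherwise a generalized solution would lie in the compact set $\K_o\setminus\mathcal{N}$. Put $h_t(f)=(1-t)f+t\widehat\Phi_kf$ and
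\[\mathcal{N}'=\{f\in\K_o:h_t(f)\in\mathcal{N}\text{ and }h_t(-f)\in\mathcal{N}\text{ for all }t\in[0,1]\}.\]
This set is open and symmetric, and it contains $\mathcal{B}$ by Lemma~\ref{lem:dirichlet}(b). Hence there is a continuous odd map $\sigma:\mathbb{S}^m\to\mathcal{N}'$. The homotopy $h_t\circ\sigma$, followed by $\widehat\Phi_k((1-t)\sigma)$, contracts $\sigma$ to a point within $\mathcal{N}$. Thus $\sigma$ extends to the upper hemisphere of $\mathbb{S}^{m+1}$, and then by oddness to all of $\mathbb{S}^{m+1}$. The claim follows.

Let $C>0$ be larger than every $e_\gamma(o)$, and let $F$ be a finite $1$-dense subset of the closed ball of radius $C+2$ about $o$. If $v\in\mathcal{B}$ has a light line $\gamma$, then
\[v(\gamma(t))=2t+v(\gamma(-t))\geq2t-d(o,\gamma(-t))\geq d(o,\gamma(t))-C\]
for large $t$. Hence $v\geq2$ at the point at distance $C+2$ from $o$ on a minimizing segment from $o$ to $\gamma(t)$, and $v\geq1$ at some point of $F$. We can therefore apply the claim to $\mathcal{N}=\{v\in\K_o:v|_F\not\equiv0\}$ with $m=\#F$. Restricting functions to $F$, we get a continuous odd map $\mathbb{S}^m\to\R^m\setminus\{0\}$, contradicting the Borsuk--Ulam theorem.
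\end{proof}

\begin{corollary}\label{coro:nonnegative}
If $\mu^2\df s_M^2$ is complete and has non-negative curvature outside a compact set, then $\E(M,\tau,\mu)$ has an entire minimal graph for every $\tau\in\mathcal{C}^\infty(M)$.
\end{corollary}

\begin{proof}
Let $C\neq\emptyset$ be the compact set. Since $e_\gamma$ is $2$-Lipschitz, it suffices to show that it vanishes somewhere in $C$ for each line $\gamma$. We follow the splitting argument of Cheeger and Gromoll~\cite{CG}. Write $e_\gamma=b^++b^-$ as the sum of the two Busemann functions of $\gamma$, and suppose that $m=\min_Ce_\gamma>0$. From each point there is a ray along which $b^+$ decreases at unit speed, so $e_\gamma$ does not increase along it. If this ray starts in the open set $U=\{e_\gamma<m\}$, then it avoids $C$. Laplacian comparison along these rays shows that $b^+$ is superharmonic on $U$ in the barrier sense, and the same applies to $b^-$. By the strong maximum principle, the closed set $\{e_\gamma=0\}\supseteq\gamma(\R)$ is open. It is then all of $M$, contradicting $m>0$.
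\end{proof}

\subsection{Ideal polygons}
In case (II), we define for $|a|\leq1$ the functions
\[b_a(\zeta)=\log\frac{|1-\bar a\zeta|^2}{1-|\zeta|^2},\qquad\theta_a(\zeta)=4H\arg(1-\bar a\zeta).\]
If $|a|=1$, then $b_a$ is the Busemann function of $a$. With the convention $*\df x=\df y$ and $*\df y=-\df x$ for the Hodge star, a direct computation gives
\begin{equation}\label{eqn:theta}
\df\theta_a-\beta=2H*\df b_a,\qquad\|\nabla b_a\|=\left|\frac{\zeta-a}{1-\bar a\zeta}\right|\leq1.
\end{equation}

Throughout this subsection, either $H=0$ and the curvature of $g$ is bounded above by a negative constant, or we are in case (II) with $|H|<\frac12$. Fix $o\in M$, which is the origin in case (II). Given $\xi\in\partial_\infty M$, let $b_\xi$ be the Busemann function that vanishes at $o$ and tends to $-\infty$ along the rays to $\xi$. Setting $\theta_\xi=0$ if $H=0$, we define
\[B_\xi^\pm=\theta_\xi\mp\sqrt{1-4H^2}\,b_\xi.\]
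These functions depend continuously on $\xi$ and satisfy $\|GB^\pm_\xi\|\equiv1$.

\begin{lemma}\label{lem:busemann}
The following properties hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Each trajectory has two distinct ideal endpoints. Given $p\neq q$ in $\partial_\infty M$, there is a unique trajectory $\gamma_{qp}$ from $q$ to $p$. It depends continuously on $p$ and $q$, and shrinks to $\xi$ as $p,q\to\xi$. The distance between two trajectories with the same final (or initial) point tends to zero at that point.
\item The light lines of $B_\xi^+$ (resp.\ $B_\xi^-$) are the trajectories that end (resp.\ start) at $\xi$, and they cover $M$.
\item The function $B_q^--B_p^+$ attains its minimum $c(p,q)$ exactly along $\gamma_{qp}$. The function $c$ is continuous, and $c(p,q)\to-\infty$ as $p,q\to\xi$.
\item If the pairs $\{p,q\}$ and $\{p',q'\}$ separate each other in $\partial_\infty M$, then
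\[c(p,q)+c(p',q')>c(p,q')+c(p',q).\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $H=0$, then (a), (b) and the first assertion of (c) are standard in negative curvature, see~\cite{EO}. In case (II), trajectories are the circular arcs meeting the ideal boundary at a fixed angle. Use the upper halfplane with $p=\infty$ and $q=0$. Then $\df B_p^+-\beta=(2H\,\df x+\sqrt{1-4H^2}\,\df y)/y$, and the trajectories that end at $p$ are the Euclidean half-lines with direction $(2H,\sqrt{1-4H^2})$. The case of $B^-$ is analogous, so (a) and (b) follow. Moreover, \eqref{eqn:theta} gives
\[B_q^--B_p^+=4H\vartheta-2\sqrt{1-4H^2}\,\log\sin\vartheta+\text{const},\]
where $\vartheta\in(0,\pi)$ is the polar angle. This function has a unique minimum at $\cos\vartheta=2H$, that is, along $\gamma_{qp}$.

In both cases, $c$ is continuous because $\gamma_{qp}$ is. As $p,q\to\xi$, we have $\limsup c(p,q)\leq2\sqrt{1-4H^2}\,b_\xi(x)$ for every $x\in M$, which proves (c). In (d), the trajectories $\gamma_{qp}$ and $\gamma_{q'p'}$ meet at some point $x$, so
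\[c(p,q)+c(p',q')=(B_{q'}^--B_p^+)(x)+(B_q^--B_{p'}^+)(x)\geq c(p,q')+c(p',q).\]
The inequality is strict since $x\notin\gamma_{q'p}$, as two light lines of $B_p^+$ are disjoint.
\end{proof}

Let $V=V^+\cup V^-\subset\partial_\infty M$ be a finite set of at least four \emph{vertices}, whose signs alternate along the circle. Given $h:V\to\R$, define
\[s(p,q)=c(p,q)-h(p)+h(q)\qquad\text{for }p\in V^+\text{ and }q\in V^-.\]
We call $(V,h)$ a \emph{Scherk polygon} if $s(p,q)=0$ when $p$ and $q$ are consecutive and $s(p,q)>0$ otherwise. This is a version of the Jenkins--Serrin conditions in~\cite{CR}. The \emph{sides} are the trajectories $\gamma_{qp}$ with $p\in V^+$ and $q\in V^-$ consecutive. By Lemma~\ref{lem:busemann}(c),
\[f:=\max_{p\in V^+}\bigl(h(p)+B_p^+\bigr)\leq\min_{q\in V^-}\bigl(h(q)+B_q^-\bigr),\]
and $f=h(p)+B_p^+=h(q)+B_q^-$ on each side $\gamma_{qp}$. The sides are thus light lines of $f\in\K$. In particular, they are disjoint and enclose a domain $P$ with ideal boundary $V$. The two sides at a vertex either both start or both end there, so Lemma~\ref{lem:busemann}(a) shows that
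\begin{equation}\label{eqn:thin}
d(x,\partial P)\to0\quad\text{as }x\in P\text{ diverges in }M.
\end{equation}
A generalized solution is \emph{adapted} to $(V,h)$ if it equals $f$ on $\partial P$.

\begin{lemma}\label{lem:scherk}
Every Scherk polygon has an adapted generalized solution $v$. The restriction $v|_P$ is unique and is a solution. Moreover,
\begin{equation}\label{eqn:barriers}
h(p)+B_p^+\leq v\leq h(q)+B_q^-\quad\text{on }M,\text{ for all }p\in V^+\text{ and }q\in V^-.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dirichlet}(b), a subsequence of $\Phi_kf$ converges to an adapted generalized solution. Let $v$ be any such function. Along a trajectory that ends at $p\in V^+$, the function $v-B_p^+$ is non-increasing by~\eqref{eqn:length}. It tends to $h(p)$ because the trajectory approaches a side. This gives the first inequality in~\eqref{eqn:barriers}, and the second one is similar.

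Suppose that a light line $\gamma$ of $v$ meets $P$. It cannot meet the sides, so its endpoints are vertices. Along any light line, $v$ increases at a rate of at least $1-2|H|>0$. Applying this to the sides and using~\eqref{eqn:thin}, we see that $v|_P$ tends to $\pm\infty$ at $V^\pm$. Hence $\gamma=\gamma_{qp}$ with $q\in V^-$ and $p\in V^+$. The functions $v-B_p^+$ and $v-B_q^-$ are constant along $\gamma$, with values $h(p)$ and $h(q)$. Thus $s(p,q)=0$ and $\gamma$ is a side, which is a contradiction. By Lemma~\ref{lem:regularity}, $v|_P$ is a solution.

Finally, two adapted generalized solutions differ by at most $4\,d(\cdot,\partial P)$, so they agree on $P$ by~\eqref{eqn:thin} and the maximum principle.
\end{proof}

The \emph{mesh} of $V$ is the largest angle subtended at $o$ by an arc of $\partial_\infty M\setminus V$. The next lemma is modeled on~\cite[Prop.~2]{CR}.

\begin{lemma}\label{lem:extension}
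Scherk polygons exist. If $v$ is adapted to $(V,h)$, then there is a sequence of Scherk polygons, whose meshes are at most half that of $V$, with adapted generalized solutions that converge to $v$ on compact subsets of $P$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in[0,1]$, and define $h_\varepsilon=h-\varepsilon$ on $V^+$ and $h_\varepsilon=h$ on $V^-$. In each arc of $\partial_\infty M\setminus V$, with endpoints $p\in V^+$ and $q\in V^-$, we insert a negative vertex $q'$ at the midpoint and a positive vertex $p'$ between $q$ and $q'$. Set
\[h_\varepsilon(q')=h_\varepsilon(p)-c(p,q'),\qquad h_\varepsilon(p')=h_\varepsilon(q)+c(p',q).\]
The corresponding function $s_\varepsilon$ satisfies $s_\varepsilon(p,q')=s_\varepsilon(p',q)=0$ and
\[s_\varepsilon(p',q')=c(p',q')-c(p',q)+c(p,q)-c(p,q')-\varepsilon.\]
This expression tends to $+\infty$ as $p'\to q$ and to $-\infty$ as $p'\to q'$, uniformly in $\varepsilon$. We can then choose $p'$, in a compact subarc independent of $\varepsilon$, such that it vanishes. The same computation, with $\varepsilon=0$ and a single arc with arbitrary endpoints, gives a Scherk polygon with four vertices.

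Take positive numbers $\varepsilon_j\to0$ such that all the new vertices converge, and consider the limit configuration with its function $s_0$. If $\bar p\neq p$ is a vertex in $V^+$, then $\{\bar p,q'\}$ separates $\{p,q\}$. Since $s_0(p,q)=0$, Lemma~\ref{lem:busemann}(d) yields
\[s_0(\bar p,q')>s_0(\bar p,q)+s_0(p,q')\geq0.\]
In particular, $s_0\geq0$ on every pair whose positive vertex is old. If $\bar q\notin\{q,q'\}$ is a negative vertex, old or new, then $\{p',\bar q\}$ separates $\{p,q\}$, whence
\[s_0(p',\bar q)>s_0(p',q)+s_0(p,\bar q)\geq0.\]
Thus $s_0>0$ on all non-consecutive pairs that involve a new vertex, and the same holds for $s_{\varepsilon_j}$ if $j$ is large. On pairs of old vertices, we have $s_{\varepsilon_j}\geq\varepsilon_j>0$. Hence we get Scherk polygons for large $j$.

Let $v_j$ be adapted to them. By~\eqref{eqn:barriers}, we have $v-\varepsilon_j\leq v_j\leq v$ on $\partial P$. A subsequence of $v_j$ therefore converges to a generalized solution adapted to $(V,h)$, which equals $v$ on $P$ by Lemma~\ref{lem:scherk}.
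\end{proof}

\begin{theorem}\label{thm:negative}
Let $\tau$ be an arbitrary smooth function on the base.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\mu^2\df s_M^2$ is complete with curvature bounded above by a negative constant, then $\E(M,\tau,\mu)$ has an entire minimal graph.
\item If $|H|<\frac12$, then $\E(\mathbb{H}^2,\tau,1)$ has an entire graph with constant mean curvature $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:busemann}(a), there are compact sets $C_1\subseteq C_2\subseteq\cdots$, whose interiors cover $M$, such that every Scherk polygon with mesh at most $2^{1-m}\pi$ encloses $C_m$. The first few may be empty, and we ignore them.

We choose inductively a Scherk polygon with mesh at most $2^{1-m}\pi$ and an adapted generalized solution $v_m$, and we put $\delta_m=\frac13(1-\max_{C_m}\|Gv_m\|)>0$. Lemma~\ref{lem:extension} allows us to do so in such a way that $|v_m-v_l|<\delta_l$ on $C_l$ for all $l\leq m$. A subsequence of $v_m$ converges to a generalized solution $v$ with $|v-v_l|\leq\delta_l$ on $C_l$ for all $l$. Along a curve $\gamma$ of length $1$ in $C_l$, the increment of $v_l$ is at most $\ell(\gamma)-3\delta_l$, so that of $v$ is at most $\ell(\gamma)-\delta_l$. Hence $v$ has no light lines.
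\end{proof}

\subsection{The critical mean curvature}
We can now decide whether the families in the duality are empty when the base is a non-compact space form.

\begin{theorem}\label{thm:critical}
Let $\kappa\leq0$, $H\in\R$ and $\tau\in\mathcal{C}^\infty(\mathbb{M}^2(\kappa))$. The following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\E(\mathbb{M}^2(\kappa),\tau,1)$ has an entire graph with constant mean curvature $H$;
\item the homogeneous space $\LL(\mathbb{M}^2(\kappa),H,1)$ has an entire spacelike graph with mean curvature $\tau$;
\item $4H^2+\kappa\leq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (a) and (b) are equivalent by the duality. They imply (c) by~\cite[Thm.~5.1]{DLM}, which excludes entire graphs when $2|H|$ exceeds the Cheeger constant $\sqrt{-\kappa}$. After rescaling, Theorems~\ref{thm:minkowski} and~\ref{thm:negative} reduce the converse to case (II) with $|H|=\frac12$. We assume that $H=\frac12$, the other sign being symmetric.

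By~\eqref{eqn:theta}, we have $\theta_a\in\K$ for all $|a|\leq1$. If $|a|=1$, then $\|G\theta_a\|\equiv1$, so every point lies on a light line of $\theta_a$ and $\Phi_k\theta_a=\theta_a$. The functional
\[\Psi(v)=\int_0^{2\pi}v\bigl(\tfrac12e^{it}\bigr)e^{it}\,\df t\]
vanishes on constants and satisfies $\Psi(\theta_a)=-\pi ia$. Hence $a\mapsto\Psi(\Phi_k\theta_a)$ has non-zero degree on the unit circle, and it vanishes at some point of the disk. Letting $k\to\infty$, we obtain a generalized solution $v$ with $\Psi(v)=0$.

Suppose that $v$ has a light line. It is a horocycle with some ideal point $a$, which we send to $\infty$ in the upper halfplane. The light line is then $y=y_0$, traversed with $x$ increasing. By~\eqref{eqn:length} and~\eqref{eqn:theta}, the increment of $u=v-\theta_a$ along any curve is at most $\int(|\df\zeta|-\df x)/y$, and $u$ is constant along $y=y_0$. Given any point $\zeta$, this integral tends to zero as $X\to+\infty$ on the Euclidean segments from $(-X,y_0)$ to $\zeta$ and from $\zeta$ to $(X,y_0)$. It follows that $u$ is constant, so $\Psi(v)=-\pi ia\neq0$, a contradiction.
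\end{proof}

\section{Non-existence of entire minimal graphs}\label{sec:non}

In this section $H=0$, so $\K$ is the set of $1$-Lipschitz functions. A \emph{ray} is a unit speed minimizing geodesic $\sigma:[0,\infty)\to M$. It is \emph{outgoing} (resp.\ \emph{incoming}) for $v\in\K$ if $v\circ\sigma$ has constant derivative $1$ (resp.\ $-1$). Given $R\geq1$, we say that $v$ has an outgoing (resp.\ incoming) \emph{$R$-ray} at $p$ if there is a point $q$ such that $d(p,q)\geq R$ and
\[\epsilon\,(v(q)-v(p))\geq d(p,q)-\tfrac1R,\qquad\text{with }\epsilon=1\text{ (resp.\ }\epsilon=-1\text{)}.\]
Suppose that $v_j\to v$ in $\K$ and that $v_j$ has an outgoing (resp.\ incoming) $R_j$-ray at $p$, with $R_j\to\infty$. Taking a limit of minimizing segments, we see that $v$ has an outgoing (resp.\ incoming) ray at $p$.

The link between concentrated sources and light segments is familiar in Born--Infeld theory, see~\cite{BIMM}. The first lemma uses large smooth sources to impose almost light segments on all entire solutions at once.

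\begin{lemma}\label{lem:forcing}
Let $p_1,p_2,\ldots$ be a divergent sequence in $M$, let $\epsilon_i\in\{-1,1\}$, and let $1\leq R_1\leq R_2\leq\cdots$. There exists $\rho\in\mathcal{C}^\infty(M)$ with the following property. For each entire solution $v$ of~\eqref{eqn:pmc} and each $i$, there is a point $q$ such that
\begin{equation}\label{eqn:forcing}
\epsilon_i\,(v(q)-v(p_i))\geq d(p_i,q)-\tfrac{1}{R_i},
\end{equation}
and either $d(p_i,q)\geq R_i$, or $q=p_j$ for some $j>i$ with $\epsilon_j=-\epsilon_i$.
\end{lemma}

\begin{proof}
Let $\psi_i\geq0$ be a smooth function with integral $1$ supported in the ball $B(p_i,\frac{1}{8R_i})$. We take the locally finite sum $\rho=\sum_i\epsilon_iQ_i\psi_i$, where the constants are chosen inductively so that
\begin{equation}\label{eqn:charges}
Q_i>4R_i\int_{B(p_i,R_i)}\mu^{-2}+2\sum_{j<i}Q_j.
\end{equation}
Suppose that there is no such point $q$ for some $v$ and $i$. Changing the signs of $v$ and $\rho$ if necessary, we may assume that $\epsilon_i=1$. Define
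\[u=\min\bigl\{v,\ v(p_i)-\tfrac{1}{2R_i}+d(p_i,\cdot)\bigr\}\in\K,\qquad\eta=v-u.\]
Then $0\leq\eta\leq\frac{1}{2R_i}$, and $\eta\geq\frac{1}{4R_i}$ on the support of $\psi_i$. By our assumption, $\eta$ vanishes outside $B(p_i,R_i)$. Since $v-d(p_i,\cdot)$ is $2$-Lipschitz, $\eta$ also vanishes on the support of $\psi_j$ whenever $j>i$ and $\epsilon_j=-1$. Testing~\eqref{eqn:pmc} with $\eta$ and using $\|\nabla u\|\leq1$, we get
\[\frac{Q_i}{4R_i}-\frac{1}{2R_i}\sum_{j<i}Q_j\leq\int_M\rho\,\eta=\int_{B(p_i,R_i)}\frac{\langle\nabla v,\nabla u\rangle-\|\nabla v\|^2}{\mu^2\sqrt{1-\|\nabla v\|^2}}\leq\int_{B(p_i,R_i)}\mu^{-2},\]
which contradicts~\eqref{eqn:charges}.
\end{proof}

We now describe the base. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi>0$ on $(0,\infty)$, and $\chi=1$ on $[1,\infty)$. From now on, $(M,g)$ is the plane with the metric
\begin{equation}\label{eqn:metric}
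g=\lambda(y)^2\,\df x^2+(\cosh x)^{-2\chi(-y)}\,\df y^2,\qquad\lambda(y)=1+\chi(y)\sin^2(\pi y).
\end{equation}
This metric is complete, since $x$ is $1$-Lipschitz and the second coefficient is bounded away from zero on vertical strips. Its curvature is $-\lambda''/\lambda$ for $y\geq0$ and lies in $[-1,1]$ for $y\leq0$, so it is bounded. Given $|c|\leq1$, define
\[\phi_c(y)=\int_0^y\sqrt{1-c^2\lambda^{-2}},\qquad\phi=\phi_1.\]
The four functions $\pm x\pm\phi(y)$ have unit gradient on $M$, whence
\begin{equation}\label{eqn:distance}
d\bigl((x,y),(x',y')\bigr)\geq|x-x'|+|\phi(y)-\phi(y')|.
\end{equation}
For each integer $k\geq0$, the curve $L_k=\{y=k\}$ is therefore a line, with arc length $x$. Note that $\phi(k)\to\infty$ as $k\to\infty$.

In the halfplane $y\geq0$, a unit speed geodesic satisfies $x'=c\lambda^{-2}$ and $(y')^2=1-c^2\lambda^{-2}$ for some constant $c$. We call it \emph{ascending} if $|c|<1$ and $y'>0$. In that case $|x'|\leq|c|$ and $y'\geq\sqrt{1-c^2}$, and $cx+\phi_c(y)$ increases at unit speed along it. The lower half of $M$ has been designed so that the following holds.

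\begin{lemma}\label{lem:rays}
A ray that starts on $L_k$ is either contained in $L_k$ or ascending.
\end{lemma}

\begin{proof}
If the ray is tangent to $L_k$, then it is contained in $L_k$. Otherwise $|c|<1$, so the ray is either ascending or crosses $L_0$ downwards. It thus suffices to exclude a ray $\sigma=(x,y)$ with $y(0)=0$ and $y'(0)<0$. Since $|x'|\leq1$ and $|x'(0)|<1$, the function $t-|x(t)-x(0)|$ is positive for $t>0$ and non-decreasing. In particular, $\sigma$ does not return to $L_0$.

If $\sigma$ stays in the strip $-1\leq y\leq0$, then $|x(t)|\to\infty$. Comparing $\sigma$ with the path that follows $L_0$ and then descends vertically, we get
\[t-|x(t)-x(0)|\leq\int_{-1}^0(\cosh x(t))^{-\chi(-y)}\,\df y\longrightarrow0,\]
which is impossible. Otherwise, $\sigma$ enters the region $y<-1$, where it satisfies $y'=-\delta\cosh^2x$ for some constant $\delta>0$. It remains in this region, and the unit speed condition gives $\cosh x\leq\delta^{-1}$ and $|y'|\leq\delta^{-1}$. Fix $X$ with $\delta\cosh X\geq2$. The path that follows $L_0$ up to $x=X$, descends vertically to height $y(t)$, and then goes horizontally to $\sigma(t)$ has length at most $t/2$ plus a constant. Hence $\sigma$ is not minimizing.
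\end{proof}

\begin{lemma}\label{lem:exact}
Let $v\in\K$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $v$ has an outgoing ray and an incoming ray, both starting on $L_0$, then they are contained in $L_0$ and point in opposite directions.
\item If $v-x$ is bounded on $L_0$, then every outgoing (resp.\ incoming) ray starting on $L_k$ is contained in $L_k$ and points to the right (resp.\ left).
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, if $v\leq x+C$ on $L_0$, then every outgoing ray starting on $L_k$ runs along $L_k$ to the right. Given $0<c<1$, each point $(x,y)$ with $y\geq0$ is reached from some point $(x_0,0)$, with $x_0\leq x$, by an ascending geodesic of length $c(x-x_0)+\phi_c(y)$. Hence $v(x,y)\leq x+C+\phi_c(y)$. Letting $c\to1$, we obtain
\begin{equation}\label{eqn:upper}
v\leq x+\phi(y)+C\qquad\text{for }y\geq0.
\end{equation}
This excludes outgoing rays along $L_k$ to the left. Let $\sigma$ be an ascending ray with constant $c$. The unit vectors $\sigma'$ and $\nabla(x+\phi)$ have horizontal components $c/\lambda$ and $1/\lambda$, which differ by at least $(1-c)/2$. Thus $x+\phi$ increases along $\sigma$ at a rate of at most $1-(1-c)^2/8$, and $\sigma$ is not outgoing by~\eqref{eqn:upper}. The claim now follows from Lemma~\ref{lem:rays}. Applying it to $v(x,y)$ and $-v(-x,y)$, we get (b).

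As for (a), suppose that one of the rays lies in $L_0$. Using the symmetries $v\mapsto-v$ and $x\mapsto-x$, we may assume that it is the incoming one and points to the left. Then $v\leq x+C$ on $L_0$ for some $C$, and the claim applies. It remains to rule out that both rays are ascending, with constants $c$ and $c'$. In that case they reach $L_m$ at some times $t,t'\geq m$. The values of $v$ at these two points differ by $t+t'+O(1)$, whereas their distance is at most $|c|t+|c'|t'+O(1)$. This is impossible for large $m$.
\end{proof}

Given $v\in\K$, we measure how far it is from being light along $L_k$ by
\[D_k[a,b]=b-a-\bigl(v(b,k)-v(a,k)\bigr),\qquad a<b.\]
This quantity is non-negative and additive on adjacent intervals. We also write $D=\sup_{a<b}D_0[a,b]\in[0,\infty]$ and $D^*=2+v(1,0)-v(-1,0)$, which vanishes when $v$ has slope $-1$ on $[-1,1]\times\{0\}$. If $v$ is an entire solution, then $D^*>0$ and $D_k[-1,1]>0$ for all $k$. The sources we place on $L_0$ will force $D$ to be finite. Those on the other lines will then contradict the fact that $D_k[-1,1]>0$, as soon as $2\phi(k)>D+2$.

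\begin{theorem}\label{thm:counterexample}
Let $M$ be the plane with the complete metric~\eqref{eqn:metric}. There exists $\tau\in\mathcal{C}^\infty(M)$ such that $\E(M,\tau,1)$ has no entire minimal graph. Equivalently, the Lorentzian product $\LL(M,0,1)$ has no entire spacelike graph with mean curvature $\tau$.
\end{theorem}

\begin{proof}
Given integers $n,k\geq1$ and a real number $a\geq1$, the following statements hold for all $v\in\K$ provided that $R$ is large enough, depending only on $n$, $k$ and $a$.
\begin{enumerate}[label=(\Alph*)]
\item If $v$ has an outgoing $R$-ray at $(n,0)$ and an incoming $R$-ray at $(-n,0)$, then either $D_0[n,n+1]+D_0[-n-1,-n]<2^{-n}$ or $D^*<2^{-n}$.
\item If $D\leq n$, and $v$ has either an incoming $R$-ray at $(a,k)$ or an outgoing $R$-ray at $(-a,k)$, then $D_k[-1,1]<2^{-n}$.
\end{enumerate}
Indeed, a sequence of counterexamples with $R\to\infty$ would subconverge, after adding constants, to a function in $\K$ with genuine rays at those points. Note that the condition $D\leq n$ passes to the limit and implies that $v-x$ is bounded on $L_0$. The limit would contradict Lemma~\ref{lem:exact}(a) or Lemma~\ref{lem:exact}(b), respectively.

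Let $k_1,k_2,\ldots$ be a sequence of positive integers taking each value infinitely many times. We construct the data of Lemma~\ref{lem:forcing} in stages. At stage $n$, we append the four points
\[(n,0),\qquad(-n,0),\qquad(a_n,k_n),\qquad(-b_n,k_n),\]
in this order, with signs $+1$, $-1$, $-1$, $+1$. The numbers $a_n,b_n\geq n$ are chosen so that the corresponding point lies outside the balls $B(p_i,R_i)$ of all the preceding points. Once a point is chosen, we take its radius $R_i$ larger than $2^n$ and than all the preceding radii, and so large that (A) holds for the first two points and (B) holds for the last two. Let $\rho$ be given by Lemma~\ref{lem:forcing}, let $\tau=\rho/2$, and suppose that $v$ is an entire solution. By construction, at each point $p_i$ one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $v$ has an $R_i$-ray, outgoing if $\epsilon_i=1$ and incoming if $\epsilon_i=-1$;
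\item inequality~\eqref{eqn:forcing} holds with $q=(-\epsilon_im,0)$ for some integer $m\geq1$.
\end{enumerate}

\noindent\textbf{Step 1.} We show that $D<\infty$. Let $n$ be so large that $2^{-n}<D^*$. If (ii) held at $(n,0)$, then $v(-m,0)-v(n,0)\geq m+n-2^{-n}$. Since $v$ is $1$-Lipschitz, this gives $D^*\leq2^{-n}$, which is false. The same applies at $(-n,0)$. Hence (i) holds at both points, and (A) yields $D_0[n,n+1]+D_0[-n-1,-n]<2^{-n}$. Summing over $n$, we conclude that $D<\infty$.

\noindent\textbf{Step 2.} Fix $k\geq1$ such that $2\phi(k)>D+2$, and then $n\geq D$ such that $k_n=k$ and $2^{-n}<D_k[-1,1]$. By (B), alternative (i) fails at both $(a_n,k)$ and $(-b_n,k)$. Therefore (ii) and~\eqref{eqn:distance} give integers $m,m'\geq1$ such that
\begin{align*}
v(a_n,k)-v(m,0)&\geq a_n-m+\phi(k)-1,\\
v(-m',0)-v(-b_n,k)&\geq b_n-m'+\phi(k)-1.
\end{align*}
We also have $v(m,0)-v(-m',0)\geq m+m'-D$. Adding the three inequalities,
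\[v(a_n,k)-v(-b_n,k)\geq a_n+b_n+2\phi(k)-D-2>a_n+b_n.\]
This is impossible because $v$ is $1$-Lipschitz. Hence there is no entire solution, and Theorem~\ref{thm:duality} finishes the proof.
\end{proof}

\begin{remark}
By~\eqref{eqn:distance}, the excess of $L_k$ at the origin is at least $2\phi(k)$, so it is unbounded. The example shows that the hypothesis on the excess in Theorem~\ref{thm:excess} cannot be replaced by a bound on the curvature. It also shows that the inequality $|H|\leq\frac12\mathrm{Ch}(M,\mu)$ for the Cheeger constant of~\cite[\S5]{DLM} does not guarantee the existence of entire graphs in general, even for $H=0$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:counterexample} works for any $\mu$, as long as $\mu^2\df s_M^2$ is the metric~\eqref{eqn:metric}. This metric is conformal to the Euclidean plane. Indeed, consider the proper function $r$ equal to $\max\{|x|,y\}$ for $y\geq-1$ and to $\max\{|x|,\log|y|\}$ for $y\leq-1$. It satisfies $\int_{\{r\leq R\}}\|\nabla r\|^2=O(R^2)$, so $g$ is parabolic by the logarithmic cutoff argument. Consequently, there are also Killing submersions $\E(\R^2,\tau,\mu)$ over the flat plane with no entire minimal graph, and the condition $\mu\equiv1$ cannot be dropped from Theorem~\ref{thm:critical}.
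\end{remark}

\end{document}
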